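\documentclass[runningheads]{llncs}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\VV}{\overline{V}}

\begin{document}

\mainmatter

\title{Exponentially Many Quadratic APN Functions in Every Dimension
Divisible by Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exponentially Many Quadratic APN Functions}
\institute{}

\maketitle

\begin{abstract}
\noindent We give necessary and sufficient conditions for the quadrinomials of
Bracken, Byrne, Markin and McGuire to be APN, extend them to $GF(2^{3k})$ for
every $k$, and classify the resulting functions up to CCZ equivalence for all
$k\geq 3$. There are more than $\varphi(k)2^k/k$ classes. For odd $k$ this is
an exponential lower bound on the number of almost bent functions.
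\end{abstract}

\section{Introduction}

Write $L=GF(2^n)$. A map $f:L\longrightarrow L$ is \emph{almost perfect
nonlinear} (APN) when none of its derivatives
$$x\longmapsto f(x+q)+f(x),\qquad q\neq 0,$$
takes a value more than twice. These are the maps that best withstand
differential attacks \cite{N}. Only the addition of $L$ is involved, so the
definition applies to any binary vector space. For odd $n$, the map $f$ is
\emph{almost bent} (AB) when the Walsh coefficients of all its nonzero
components lie in $\{0,\pm2^{(n+1)/2}\}$.

APN functions are counted up to equivalence. Functions $f$ and $g$ are
\emph{EA equivalent} when $g+A_1\circ f\circ A_2$ is affine for some affine
bijections $A_1,A_2$. They are \emph{CCZ equivalent} when an affine bijection
of $L\times L$ carries one graph to the other \cite{CCZ}. Yoshiara proved that
two quadratic APN functions are CCZ equivalent only if they are EA equivalent
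\cite{Y1}. He also proved that a quadratic APN function which is CCZ equivalent
to a power function is EA equivalent to a Gold function $x^{2^i+1}$ \cite{Y2}.

Several families are known for $n=3k$. Extending the binomials of \cite{BCL},
Bracken, Byrne, Markin and McGuire \cite{BBMM1,BBMM2} showed that
\begin{equation}\label{quad}
u^{2^k}x^{2^{-k}+2^{k+s}}+ux^{2^s+1}+vx^{2^{-k}+1}+wu^{2^k+1}x^{2^{k+s}+2^s}
\end{equation}
is APN if $(3,k)=(s,3k)=1$, $3\mid k+s$, $u$ is primitive, and
$v,w\in GF(2^k)$ satisfy $vw\neq1$. Li, Zhou, Li and Qu \cite{LZLQ} generalized
the case $w\neq0$ to functions $\ell(x)^{2^k+1}+\gamma x^{2^k+1}$, where
$\ell(x)=x^{2^{k+s}}+\mu x^{2^s}+x$ is a suitable permutation. Bartoli,
Calderini, Polverino and Zullo \cite{BCPZ} proved that this family is nonempty
for every $k\geq3$. In 2026 G\"olo\u{g}lu and K\"olsch \cite{GK} found a
triprojective family containing the trivariate functions of Li and Kaleyski
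\cite{LK}. Ma, Liu and Huang \cite{MLH} wrote its members as cross products
$x\times Tx$, with $T$ semilinear, and showed that they form exactly
$\varphi(k)$ CCZ classes, where $\varphi$ is Euler's function.

For even $n$, Kaspers and Zhou \cite{KZ} proved that the number of inequivalent
APN functions grows exponentially, and a second family of exponential size is
given in \cite{GK2}. The first open problem in \cite{KZ} asks for a lower bound
when $n$ is odd. The bounds that we know of in that case, which come from power
functions and from \cite{MLH}, are at most linear in $n$.

In this paper we study the functions on $GF(2^k)^3$ of the form
\begin{equation}\label{eqF}
F(x)=x\times Tx+vQ(x)+wQ(Tx),\qquad Q(a,b,c)=(bc,ca,ab),
\end{equation}
where $T$ is semilinear and $v,w\in GF(2^k)$. Up to EA equivalence they include
all the families for $n=3k$ named above. Our main result (Theorem \ref{thequiv})
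decides when two APN functions of this form are CCZ equivalent. It shows that
for every $k\geq3$ the number of classes is exactly
\begin{equation}\label{count}
\varphi(k)\Bigl(1+\frac1k\sum_{d\mid k}\varphi(d)2^{k/d}\Bigr)
\;>\;\frac{\varphi(k)}{k}\,2^{n/3}.
\end{equation}
To our knowledge this is the first superlinear lower bound for APN or AB
functions in odd dimensions.

Section 2 determines exactly when (\ref{eqF}) is APN. Sufficiency was known for
the three families of \cite{BBMM1,LZLQ,GK}, and we do not claim that there are
classes outside their union. What is added there is a single necessary and
sufficient criterion, a short proof, and explicit functions for every $k$ and
$s$ with $(s,k)=1$. Section 3 contains the classification. Section 4 discusses
the smallest dimensions and what remains open.

\section{The APN functions}

Let $K=GF(2^k)$ and $V=K^3$, with the usual dot and cross products. In
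characteristic two the form $z\cdot(x\times y)=\det(z,x,y)$ is symmetric as
well as alternating, and $Q(x+y)+Q(x)+Q(y)=x\times y$. For $\sigma\in\Aut(K)$,
an additive map $T:V\longrightarrow V$ is \emph{$\sigma$-semilinear} if
$T(\lambda x)=\sigma(\lambda)Tx$ for all $\lambda\in K$. An \emph{eigenvector}
of $T$ is a vector $x\neq0$ with $Tx\in Kx$; the value $Tx=0$ is allowed.

The function (\ref{eqF}) is quadratic, with biadditive polar map
\begin{align*}
\beta(x,y)&=F(x+y)+F(x)+F(y)\\
&=x\times Ty+Tx\times y+v\,x\times y+w\,Tx\times Ty.
\end{align*}
Hence $F$ is APN exactly when, for each $y\neq0$, the only solutions of
$\beta(x,y)=0$ are $x=0$ and $x=y$.

\begin{theorem}\label{thapn}
Let $k\geq2$, let $T$ be $\sigma$-semilinear on $V$, and let $v,w\in K$. The
function \emph{(\ref{eqF})} is APN if and only if $\sigma$ generates $\Aut(K)$,
$T$ has no eigenvector, and $vw\neq1$.
\end{theorem}

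\begin{proof}
For $\lambda\in K$ we have
\begin{equation}\label{line}
\beta(\lambda y,y)=(\lambda+\sigma(\lambda))\,y\times Ty.
\end{equation}
Suppose that $F$ is APN. By (\ref{line}), the fixed field of $\sigma$ is
$GF(2)$ and $T$ has no eigenvector. In particular $1+wT$ is bijective. If
$vw=1$ then $\beta(x,y)=v(x+wTx)\times(y+wTy)$, which has $2^k$ zeros $x$ for
each $y\neq0$. So $vw\neq1$.

Conversely, assume the three conditions. We first show, as in
\cite[Lemma 1]{MLH}, that $T$ has no invariant plane. On the quotient by such a
plane the bijection $T$ would act as $t\mapsto d\sigma(t)$ with $d\neq0$. This
map has a nonzero fixed point, because $t\mapsto\sigma(t)/t$ permutes $K^*$.
Then $1+T$ is not surjective, hence not injective, and $T$ has an eigenvector.
It follows that $y,Ty,T^2y$ are linearly independent for every $y\neq0$.

Fix $y\neq0$ and put $a=vy+Ty$ and $b=y+wTy$. Since $vw\neq1$, these vectors
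form a basis of the plane $\Pi=\langle y,Ty\rangle$. The equation
$\beta(x,y)=0$ reads
$$x\times a=Tx\times b.$$
Taking dot products with $b$ and with $a$ gives
$\det(x,a,b)=\det(Tx,a,b)=0$. So both $x$ and $Tx$ lie in $\Pi$. Write
$x=\lambda y+\mu Ty$. Then $Tx=\sigma(\lambda)Ty+\sigma(\mu)T^2y$ lies in $\Pi$
only if $\mu=0$. Now (\ref{line}) gives $\lambda\in GF(2)$. \qed
\end{proof}

We call $(\sigma,T,v,w)$ \emph{admissible} if it satisfies the conditions of
Theorem \ref{thapn}. The map $H=T^k$ is $K$-linear, and we write $\chi_T$ for
its characteristic polynomial. We use the following case of Dempwolff's
classification of irreducible semilinear maps \cite{D}; see also
\cite[Lemma 2]{MLH}.

\begin{lemma}[Dempwolff]\label{demp}
Let $\sigma$ generate $\Aut(K)$. A $\sigma$-semilinear map $T$ on $V$ has no
eigenvector if and only if $\chi_T$ is $X^3+X+1$ or $X^3+X^2+1$. Two such maps
with the same polynomial are conjugate under $GL_3(K)$, and the centralizer of
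each in $GL_3(K)$ has order $7$.
\end{lemma}

The next two corollaries give explicit functions for $3\nmid k$ and for
$3\mid k$.

\begin{corollary}\label{corquad}
Let $k\geq2$, $s\geq1$, $u\in L=GF(2^{3k})$ and $v,w\in K$. The polynomial
\emph{(\ref{quad})} is APN on $L$ if and only if $(s,k)=1$, $3\mid k+s$, $u$ is
not a seventh power in $L$, and $vw\neq1$.
\end{corollary}

\begin{proof}
Identify $L$ with $K^3$. The polar map of $x^{2^{-k}+1}$ is
$x\wedge y=xy^{2^{-k}}+x^{2^{-k}}y$. It is $K$-bilinear and alternating, so
$x\wedge y=A(x\times y)$ for a $K$-linear map $A$. It vanishes only on
$K$-dependent pairs and every vector is a cross product, so $A$ is invertible.
With $Tx=u^{2^k}x^{2^{k+s}}$, the polynomial (\ref{quad}) equals
$$x\wedge Tx+vx^{2^{-k}+1}+w(Tx)^{2^{-k}+1}.$$
Its polar map is $A\beta$, so it is EA equivalent to (\ref{eqF}), with
$\sigma(\lambda)=\lambda^{2^s}$.

It remains to decide, for $(s,k)=1$, when $T$ has an eigenvector. If
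$3\nmid k+s$ then $(k+s,3k)=1$, so $T$ is zero or has a nonzero fixed vector.
If $3\mid k+s$ then $3\nmid k$, and $x\mapsto x^{2^{k+s}}$ generates the Galois
group of $L$ over $GF(8)$. Thus $H$ is multiplication by $\theta^{2^k}$, where
$\theta=u^{(2^{3k}-1)/7}$. So $\chi_T$ is the characteristic polynomial of
$\theta\in GF(8)$ over $GF(2)$. It is irreducible exactly when
$\theta\neq0,1$, that is, when $u$ is not a seventh power. \qed
\end{proof}

\begin{corollary}\label{cortri}
Let $3\mid k$, $(s,k)=1$ and $a,v,w\in K$. The map sending $(x,y,z)\in K^3$ to
$$\begin{pmatrix}
y^{2^s+1}+x^{2^s}z+vyz+w(xy)^{2^s}\\
az^{2^s+1}+xy^{2^s}+vxz+aw(yz)^{2^s}\\
x^{2^s+1}+ayz^{2^s}+vxy+aw(xz)^{2^s}
\end{pmatrix}$$
is APN if and only if $a$ is not a seventh power in $K$ and $vw\neq1$.
\end{corollary}

\begin{proof}
This is (\ref{eqF}) with $T(x,y,z)=(az^{2^s},x^{2^s},y^{2^s})$. The map $T^3$
is $\sigma^3$ followed by the diagonal matrix with entries
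$a,\sigma(a),\sigma^2(a)$. So $H$ is diagonal with entries
$\theta,\sigma(\theta),\sigma^2(\theta)$, where
$\theta=a^{(2^k-1)/7}\in GF(8)$. Apply Lemma \ref{demp}. \qed
\end{proof}

In both corollaries, inverting $u$ or $a$ exchanges the two irreducible cubics.
So every pair $(\sigma,\chi_T)$ occurs, for every $k$. The functions of
\cite{GK} are the case $v=w=0$ of (\ref{eqF}), by \cite[Lemma 1]{MLH}. The
argument of Corollary \ref{corquad} shows that those of \cite{LZLQ} arise from
$Tx=x^{2^{k+s}}+\mu x^{2^s}$ and $(v,w)=(1+\gamma,1)$.

\section{CCZ equivalence}

From now on $k\geq3$. Write $(v,w)\sim(v',w')$ if $v'=c\rho(v)$ and
$w'=c^{-1}\rho(w)$ for some $c\in K^*$ and $\rho\in\Aut(K)$.

\begin{theorem}\label{thequiv}
Let $k\geq3$, and let $F$ and $F'$ be the functions \emph{(\ref{eqF})} given by
admissible $(\sigma,T,v,w)$ and $(\sigma',T',v',w')$. They are CCZ equivalent
if and only if one of the following holds:
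\begin{enumerate}
\item[\emph{(i)}] $\sigma'=\sigma$, $\chi_{T'}=\chi_T$ and
$(v',w')\sim(v,w)$;
\item[\emph{(ii)}] $\sigma'=\sigma^{-1}$, $\chi_{T'}\neq\chi_T$ and
$(v',w')\sim(w,v)$.
\end{enumerate}
\end{theorem}

By \cite{Y1}, the functions $F$ and $F'$ are CCZ equivalent if and only if
there are additive bijections $g,h$ of $V$ with
\begin{equation}\label{equiv}
\beta'(gx,gy)=h\beta(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
The main task is to show that $g$ is semilinear. The proofs in
\cite{KZ,GK2,MLH} recover the field from a large group of automorphisms or a
large space of derivations. Here multiplication by scalars is no longer a
symmetry once $(v,w)\neq(0,0)$. We recover $K$ instead from the components of
$\beta$ that have small rank over an algebraic closure.

We begin with three identities, in which subscripts show the parameters. If $g$
is a $\rho$-semilinear bijection of $V$, there is a $\rho$-semilinear bijection
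$\hat g$ with $gx\times gy=\hat g(x\times y)$. For such $g$ and for $c\in K^*$,
\begin{align}
\beta_{gTg^{-1},\rho(v),\rho(w)}(gx,gy)&=\hat g\,\beta_{T,v,w}(x,y),\label{E1}\\
\beta_{cT,cv,c^{-1}w}(x,y)&=c\,\beta_{T,v,w}(x,y),\label{E2}\\
\beta_{T^{-1},w,v}(Tx,Ty)&=\beta_{T,v,w}(x,y).\label{E3}
\end{align}
The maps $gTg^{-1}$ and $cT$ have the same automorphism and the same cubic as
$T$. The map $T^{-1}$ has the automorphism $\sigma^{-1}$ and the reciprocal
cubic, which is the other one. Together with Lemma \ref{demp}, this proves that
(i) and (ii) are sufficient.

\medskip

We now extend scalars. Write $Tx=M\sigma(x)$ with $M$ a matrix. Conjugating $T$
by $\operatorname{diag}(\lambda,1,1)$ multiplies $\det M$ by
$\lambda/\sigma(\lambda)$, which takes every value in $K^*$. By (\ref{E1}) we
may therefore assume that $\det M=1$, so that
$\det(Tx,Ty,Tz)=\sigma(\det(x,y,z))$.

Let $\Omega$ be an algebraic closure of $K$, and put
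$\VV=V\otimes_{GF(2)}\Omega$. Additive maps of $V$ extend to $\Omega$-linear
maps of $\VV$, for which we keep the same names. For $i\in\mathbb Z$, the map
$x\mapsto T^ix\in K^3$ extends to an $\Omega$-linear map
$\VV\longrightarrow\Omega^3$, written $x\mapsto x_i$. The $k$ automorphisms
$\sigma^i$ are linearly independent. So this identifies $\VV$ with the space of
all sequences $(x_i)$ in $\Omega^3$ that satisfy $x_{i+k}=Hx_i$. Note that $H$
has determinant $1$ and three distinct eigenvalues.

The \emph{support} of $x\in\VV$ is the set of $i$ modulo $k$ with $x_i\neq0$.
Let $V_i$ be the three-dimensional space of vectors with support in $\{i\}$.
The map $m_\lambda:x\mapsto\lambda x$ of $V$ acts on $V_i$ as the scalar
$\sigma^i(\lambda)$. Thus the $V_i$ are the common eigenspaces of the maps
$m_\lambda$, $\lambda\in K$.

Put $v_i=\sigma^i(v)$, $w_i=\sigma^i(w)$ and $D_i=1+v_iw_i\neq0$. For
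$x,y,z\in\VV$ define
\begin{equation}\label{omega}
\omega_z(x,y)=\sum_{i=0}^{k-1}z_i\cdot\bigl(v_i\,x_i\times y_i
+x_i\times y_{i+1}+x_{i+1}\times y_i+w_i\,x_{i+1}\times y_{i+1}\bigr).
\end{equation}
The summands have period $k$ in $i$. For $x,y,z\in V$ the sum equals
$\Tr(z\cdot\beta(x,y))$, where $\Tr$ is the absolute trace of $K$. Each
$\omega_z$ is an alternating form on $\VV$. Collecting the terms in $y_i$, we
see that $x$ lies in its radical if and only if
\begin{equation}\label{rad}
z_{i-1}\times(x_{i-1}+w_{i-1}x_i)=z_i\times(v_ix_i+x_{i+1})
\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lemrank}
Let $z\in\VV$ have support $S$.
\begin{enumerate}
\item[\emph{(a)}] If $|S|\leq1$ then $\rk\omega_z\leq4$.
\item[\emph{(b)}] If $|S|=2$, then $\rk\omega_z\leq4$ if and only if, for some
$i$ and some $c\in\Omega^*$, we have $S=\{i,i+1\}$, $z_{i+1}=cz_i$ and
$cv_iD_{i+1}=w_{i+1}D_i$.
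\item[\emph{(c)}] If $|S|\geq3$ and $\rk\omega_z\leq4$, then $k=3$. Moreover,
for some $j$, the vectors $z_j,z_{j+1},z_{j+2}$ are multiples of one vector
that lies in an $H$-invariant plane of $\Omega^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in S$, the $i$th summand of (\ref{omega}) is a nondegenerate form in the
pair $(x_i,x_{i+1})$ modulo $z_i$. Indeed, it is the tensor product of
$\det(z_i,\cdot,\cdot)$ with a $2\times2$ matrix of determinant $D_i$. This
proves (a).

If $|S|=2$, then $\omega_z$ is the pullback of a nondegenerate form on a space
of dimension $8$. When the two indices are not adjacent, the map to this space
is onto and the rank is $8$. When $S=\{i,i+1\}$ and $z_i,z_{i+1}$ are
independent, its image has dimension $2+3+2=7$ and the rank is $6$. When
$z_{i+1}=cz_i$, the form is the tensor product of $\det(z_i,\cdot,\cdot)$ with
$$\begin{pmatrix}v_i&1&0\\1&w_i+cv_{i+1}&c\\0&c&cw_{i+1}\end{pmatrix},$$
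whose determinant is $c(w_{i+1}D_i+cv_iD_{i+1})$. This proves (b).

For (c), write $\omega_z$ in blocks with respect to $\VV=\bigoplus V_i$. The
block $(i,j)$ vanishes unless $j\equiv i$ or $i\pm1$ modulo $k$, and the block
$(i,i+1)$ has rank $2$ if $i\in S$ and is zero otherwise. Consider the block
rows $e,\dots,e+r-1$ and the block columns $e+1,\dots,e+r$. This submatrix is
block triangular if $r=k-2$, and also if $r=k-1$ and $z_{e-1}=0$. So the rank
is at least $2|S|$ if $|S|<k$, and at least $2(k-2)$ if $|S|=k$. We may
therefore assume that every $z_i$ is nonzero and that $k$ is $3$ or $4$.

Call $i$ \emph{flat} if $z_{i-1}$ and $z_i$ are proportional, and let $p$ be
the number of flat indices modulo $k$. For $x\in\Rad\omega_z$, let $n_i$ be the
common value of the two sides of (\ref{rad}). Then $n_{i+k}=H^*n_i$, where
$H^*$ is the inverse transpose of $H$. Also $n_i$ lies in
$N_i=z_{i-1}^\perp\cap z_i^\perp$, which has dimension $2$ if $i$ is flat and
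$1$ otherwise. From the expressions for $n_{i-1}$, $n_i$ and $n_{i+1}$ we get
\begin{equation}\label{nx}
D_i\,z_i\times x_i=w_in_i+n_{i+1},\qquad
D_{i-1}\,z_{i-1}\times x_i=n_{i-1}+v_{i-1}n_i .
\end{equation}
So the linear map $x\mapsto(n_i)$ has a kernel of dimension $p$. Writing
$\mathcal N$ for its image, we have $\dim\Rad\omega_z=p+\dim\mathcal N$. At a
flat index, (\ref{nx}) gives a relation
\begin{equation}\label{rec}
n_{i+1}=\alpha_in_{i-1}+\gamma_in_i
\end{equation}
with scalars $\alpha_i,\gamma_i$ that do not depend on $x$.

Suppose that $k=4$. The images of $V_i$ and $V_{i+2}$ in the four-dimensional
space $\VV/\Rad\omega_z$ are orthogonal, and each has dimension at least $2$.
So each has dimension exactly $2$, and $V_i$ contains a nonzero vector $x$ of
the radical. By (\ref{rad}) at $i-1$ and $i+1$, the vector $x_i$ is
proportional to both $z_{i-1}$ and $z_i$. Hence every index is flat. Then $z_0$
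is an eigenvector of $H$, and all the $n_i$ lie in the plane $z_0^\perp$, on
which $H^*$ has two distinct eigenvalues. In an eigenbasis, both coordinates of
$(n_i)$ satisfy the scalar recurrence (\ref{rec}), and the shift by $k$
multiplies them by different constants. The recurrence has at most two
independent solutions, so $\dim\mathcal N\leq2$. Thus the radical has dimension
at most $6$ and the rank is at least $6$, a contradiction.

Suppose that $k=3$, so that $\dim\mathcal N\geq5-p$. If $p=0$ then
$\dim\mathcal N\leq3$, which is impossible. If $p=1$ then
$N_0\times N_1\times N_2$ has dimension $4$, and (\ref{rec}) is a nontrivial
condition on it. Again $\dim\mathcal N\leq3$, which is impossible. If $p=2$,
shift the indices so that $1$ and $2$ are flat. By (\ref{rec}), the space
$\mathcal N$ embeds in the three-dimensional space $N_0\times N_1$, so every
pair $(n_0,n_1)$ occurs. Taking $n_0\neq0$ and $n_1=0$ gives
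$H^*n_0=n_3=\gamma_2\alpha_1n_0$. So $n_0^\perp$ is an $H$-invariant plane, and
it contains the proportional vectors $z_0,z_1,z_2$. If $p=3$ then $z_0$ is an
eigenvector of $H$, and the conclusion is immediate. \qed
\end{proof}

Let $\mathcal X$ be the union of all three-dimensional subspaces
$P\subseteq\VV$ such that $\rk\omega_z\leq4$ for every $z\in P$. Define
$$\Sigma_i=\{z\in V_i\oplus V_{i+1}:z_i\times z_{i+1}=0\},$$
and, when $vw\neq0$,
$$B_i=\{z\in V_i\oplus V_{i+1}:v_iD_{i+1}z_{i+1}=w_{i+1}D_iz_i\}.$$
Each $B_i$ is a subspace of dimension $3$. Each $\Sigma_i$ is the cone of
$3\times2$ matrices of rank at most one, so it is irreducible of dimension $4$.

\begin{lemma}\label{lemX}
The set $\mathcal X$ is Zariski closed. Its irreducible components are the $k$
spaces $V_i$ if exactly one of $v,w$ is zero, the $2k$ spaces $V_i$ and $B_i$
if $vw\neq0$, and the $k$ cones $\Sigma_i$ if $v=w=0$.
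\end{lemma}

\begin{proof}
In each case the listed sets are unions of three-dimensional subspaces. By
Lemma \ref{lemrank}(a),(b), their union is the set of $z$ with $|S|\leq2$ and
$\rk\omega_z\leq4$. For $k\geq4$ we are done, by Lemma \ref{lemrank}(c).

Let $k=3$, and let $P$ be one of the subspaces in the definition of
$\mathcal X$. There are three $H$-invariant planes $E$. Since $P$ is
irreducible, it lies either in one of the listed sets or in one of the nine
closed cones
$$\{z:(z_j,z_{j+1},z_{j+2})=(c_0a,c_1a,c_2a),\ a\in E,\
c_0,c_1,c_2\in\Omega\}.$$
We exclude the second possibility, taking $j=0$ without loss of generality. In
a linear space of tensors of rank at most one, one of the two factors is
constant. As $\dim E=2$, there is a fixed $a\neq0$ such that $P$ consists of
all the triples $(c_0a,c_1a,c_2a)$. In particular $P$ contains $(a,ca,0)$ for
every $c$, so $v=w=0$ by Lemma \ref{lemrank}(b).

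Now take $z=(a,a,a)\in P$. The equations (\ref{rad}) for $i=1,2,3$ are
$$a\times x_0=a\times x_2,\qquad a\times x_1=a\times Hx_0,\qquad
a\times x_2=Ha\times Hx_1.$$
The first two define a space of dimension $5$, in which $x_0$ is arbitrary. The
radical has dimension at least $5$, so the third equation holds on this whole
space. Hence $a\times x_0=Ha\times H^2x_0$ for all $x_0\in\Omega^3$. Taking the
dot product with $Hy$ gives
$$\det(a,x_0,Hy)=\det(a,Hx_0,y)\qquad\text{for all }x_0,y\in\Omega^3.$$
If $x_0$ and $y$ are eigenvectors of $H$ for different eigenvalues, this forces
$\det(a,x_0,y)=0$. So all three coordinates of $a$ in an eigenbasis vanish, a
contradiction. \qed
\end{proof}

\begin{lemma}\label{lemsemi}
If \emph{(\ref{equiv})} holds, then $g$ is semilinear over $K$.
\end{lemma}

\begin{proof}
The normalization $\det M=1$, applied to both functions, only composes $g$ with
$K$-linear maps. We use primes for the objects attached to $F'$. Let $h^*$ be
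the adjoint of $h$ with respect to $\Tr(x\cdot y)$. By (\ref{equiv}) and
linearity,
\begin{equation}\label{pull}
\omega'_z(gx,gy)=\omega_{h^*z}(x,y)\qquad\text{for all }x,y,z\in\VV.
\end{equation}
So $h^*$ maps $\mathcal X'$ onto $\mathcal X$. The three cases of Lemma
\ref{lemX} differ in the number or the dimension of the components. Hence $F$
and $F'$ belong to the same case.

We claim that $h^*$ maps the collection $\{V'_i\}$ onto $\{V_i\}$. This is
clear if exactly one of $v,w$ is zero. If $v=w=0$, it holds because the $V_i$
are the nonzero intersections of two distinct cones $\Sigma_j$.

Let $vw\neq0$. The Frobenius map of $\Omega$ acts on $\VV$ through the second
tensor factor. It commutes with $h^*$, preserves $\mathcal X$ and
$\mathcal X'$, and permutes the eigenspaces of $K$ transitively. So $h^*$ maps
$\{V'_i\}$ onto an orbit of $k$ components, which is either $\{V_i\}$ or
$\{B_i\}$. In the second case it maps $B'_0\subseteq V'_0+V'_1$ onto some
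$V_j$, and this $V_j$ lies in a sum $B_e+B_f$ with $e\neq f$. But every nonzero
element of $B_e+B_f$ has at least two indices in its support. This proves the
claim.

By (\ref{rad}), the common radical of the forms $\omega_z$ with $z\in V_i$ is
$U_i=\bigoplus_{j\neq i,i+1}V_j$. By (\ref{pull}) and the claim, $g$ maps
$\{U_i\}$ onto $\{U'_i\}$. Every intersection of spaces $U_i$ is a sum of
spaces $V_j$, and $V_j=\bigcap_{i\neq j-1,j}U_i$. So the $V_j$ are precisely
the three-dimensional intersections. It follows that $g$ permutes the
eigenspaces of $K$.

Let $gV_e=V_0$ and $\lambda\in K$. The additive map $A=gm_\lambda g^{-1}$ of
$V$ acts as a scalar on each eigenspace. So it commutes with every $m_\mu$,
$\mu\in K$, and is given by a matrix over $K$. Since $(Ax)_0=Ax_0$, and $A$
acts on $V_0$ as $\sigma^e(\lambda)$, this matrix is the scalar
$\sigma^e(\lambda)$. Thus $g$ is $\sigma^e$-semilinear. \qed
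\end{proof}

The remaining step is a comparison of coefficients, like the one made for
$v=w=0$ in \cite[Theorems 2 and 3]{MLH}.

\begin{proof}[of Theorem \ref{thequiv}]
Sufficiency was shown above. Assume (\ref{equiv}). By Lemma \ref{lemsemi} and
(\ref{E1}), we may replace $(T,v,w)$ by $(gTg^{-1},\rho(v),\rho(w))$ and so
assume that $\beta'=h\beta$.

Every biadditive map $V\times V\longrightarrow V$ is uniquely a sum of parts of
\emph{type} $(i,j)$, which are $\sigma^i$-semilinear in $x$ and
$\sigma^j$-semilinear in $y$. Likewise $h=\sum h_j$ with $h_j$
$\sigma^j$-semilinear. Since $k\geq3$, the part of $h\beta$ of type $(j,j+1)$
is $h_j(x\times Ty)$, and it is nonzero whenever $h_j\neq0$. If
$\sigma'=\sigma^e$, the only types occurring in $\beta'$ are $(0,0)$, $(0,e)$,
$(e,0)$ and $(e,e)$. So $h_j\neq0$ implies that either $j=0$ and $e=1$, or
$j=e=-1$. In particular $\sigma'=\sigma^{\pm1}$.

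Suppose that $\sigma'=\sigma$. Then $h=h_0$ is $K$-linear, and comparing types
gives
\begin{align*}
x\times T'y&=h(x\times Ty),\\
v'\,x\times y&=v\,h(x\times y),\\
w'\,T'x\times T'y&=w\,h(Tx\times Ty).
\end{align*}
Putting $x=Ty$ in the first equation shows that the $K$-linear map $T'T^{-1}$
preserves every line. So $T'=cT$ for some $c\in K^*$, and $h$ is multiplication
by $c$. The other two equations give $v'=cv$ and $w'=c^{-1}w$. In terms of the
original parameters,
\begin{equation}\label{final}
T'=c\,gTg^{-1},\qquad v'=c\rho(v),\qquad w'=c^{-1}\rho(w).
\end{equation}
This proves (i). If $\sigma'=\sigma^{-1}$, use (\ref{E3}) to replace
$(T',v',w')$ by $(T'^{-1},w',v')$. The case just treated then gives (ii). \qed
\end{proof}

\begin{corollary}\label{corcount}
Let $k\geq3$ and $n=3k$.
\begin{enumerate}
\item[\emph{(a)}] The number of CCZ classes of APN functions \emph{(\ref{eqF})}
is the left side of \emph{(\ref{count})}. If $3\nmid k$, each class contains a
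quadrinomial \emph{(\ref{quad})} with $u$ primitive. If $3\mid k$, each class
contains a function of Corollary \ref{cortri}.
\item[\emph{(b)}] None of these classes contains a power function.
\item[\emph{(c)}] For odd $k$ all these functions are AB. For even $k$ the
Walsh coefficients of their nonzero components lie in
$\{0,\pm2^{n/2},\pm2^{n/2+1}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The pairs with $vw\neq1$ are represented under $\sim$ by $(0,0)$, $(1,0)$,
$(0,1)$ and $(1,t)$, where $t$ runs over representatives of the orbits of
$\Aut(K)$ on $K\setminus\{0,1\}$. By Burnside's lemma, $\Aut(K)$ has
$\nu=\frac1k\sum_{d\mid k}\varphi(d)2^{k/d}$ orbits on $K$. So there are
$\nu+1$ classes of pairs. There are $\varphi(k)/2$ sets
$\{\sigma,\sigma^{-1}\}$, each with two elements, and there are two cubics.
Theorem \ref{thequiv} therefore gives $\varphi(k)(\nu+1)$ classes. The explicit
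representatives come from Section 2. For $3\nmid k$, choose $s$ in the required
residue class modulo $k$ with $s\equiv-k \pmod 3$.

(b) The number of maps $g$ that satisfy (\ref{equiv}) with $\beta'=\beta$, for
some $h$, is an EA invariant. By (\ref{final}) and Lemma \ref{demp}, each pair
$(\rho,c)$ arises from at most seven such maps. So there are at most
$7k(2^k-1)$ of them. A Gold function has at least $n(2^n-1)$, namely the maps
$x\mapsto ax^{2^j}$ with $a\neq0$. This is a larger number, so the assertion
follows from \cite{Y2}.

(c) Let $0\neq z\in V$. Any three consecutive vectors $z_i=T^iz$ are
independent, so $\delta_i=\det(z_{i-1},z_i,z_{i+1})\neq0$ and no index is flat.
The derivation of (\ref{nx}) is valid for every $k\geq3$. It shows that a
vector $x\in\Rad\omega_z$ is determined by the scalars $t_i$ with
$n_i=t_i\,z_{i-1}\times z_i$. Substituting (\ref{nx}) into the identity
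$z_{i-1}\cdot(z_i\times x_i)=z_i\cdot(z_{i-1}\times x_i)$ gives
$$t_{i+1}\delta_i/D_i=t_{i-1}\delta_{i-1}/D_{i-1}.$$
So $x$ is determined by $t_0$ and $t_1$, and the radical has dimension
$r\leq2$. Extending scalars does not change $r$, and $r\equiv n\pmod 2$.
Finally, the Walsh coefficients of the quadratic function $\Tr(z\cdot F(x))$
lie in $\{0,\pm2^{(n+r)/2}\}$. \qed
\end{proof}

Part (c) is included for completeness. For odd $k$ it also follows from the
fact that quadratic APN functions in odd dimension are AB \cite{CCZ}, and for
the quadrinomials (\ref{quad}) it is due to Bracken and Zha \cite{BZ}. For
$v=w=0$, Theorem \ref{thequiv} recovers the classification of \cite{MLH} in the
range $k\geq3$.

\section{The Cases $n=6$ and $n=9$}

The restriction $k\geq3$ in Theorem \ref{thequiv} cannot be dropped. For $n=6$,
the computation reported in \cite{BBMM1} finds just two classes among the
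quadrinomials (\ref{quad}), and one of them is the class of $x^3$. In
particular the function with $(v,w)=(1,0)$ is there equivalent to functions
with $vw\neq0$.

For $n=9$ there are ten classes. Let $\theta\in GF(8)$ be a root of $X^3+X+1$.
Representatives are given by Corollary \ref{cortri} with $s=1$,
$a\in\{\theta,\theta^3\}$ and
$$(v,w)\in\{(0,0),\ (1,0),\ (0,1),\ (1,\theta),\ (1,\theta^3)\}.$$
The following table compares (\ref{count}) with the $\varphi(k)$ classes of
\cite{MLH}.

\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|rrrrrrrr}
$n$ & 9 & 12 & 15 & 18 & 21 & 27 & 33 & 39\\ \hline
classes with $v=w=0$ & 2 & 2 & 4 & 2 & 6 & 6 & 10 & 12\\
all classes & 10 & 14 & 36 & 30 & 126 & 366 & 1890 & 7596
\end{tabular}
\end{center}

Together with \cite{KZ}, Corollary \ref{corcount} shows that the number of
inequivalent APN functions grows exponentially along all $n$ divisible by $2$
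or $3$. We obtain no bound for $n$ prime to $6$, since the proof of Theorem
\ref{thapn} depends on the cross product in dimension three. We have also not
treated coefficients $v,w$ outside $K$ in (\ref{quad}), nor decided whether a
function with $(v,w)\neq(0,0)$ can be CCZ equivalent to a permutation when
$k\geq3$.

\end{document}
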